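\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\D}{{\Delta}}
\newcommand{\bD}{{\partial\Delta}}
\newcommand{\G}{{\Gamma}}
\newcommand{\g}{{\gamma}}
\newcommand{\s}{{\sigma}}
\newcommand{\w}{{\omega}}
\newcommand{\tA}{{\widetilde A}}
\newcommand{\id}{{\mathbf I}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Torsion for boundary actions]{A short proof of torsion in $K$-theory for boundary actions on buildings of type $\tA_n$}
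\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a torsion free discrete group of type rotating automorphisms of a building $\D$ of type $\tA_n$, with compact quotient. G.~Robertson gave an explicit bound for the order of the class $[\id]$ of the identity in $K_0(C(\bD)\rtimes\G)$, and showed that $\chi(\G).[\id]=0$ if $n\le 2$. Both results are deduced here from one counting lemma, by moving each vertex one step towards a boundary point. The argument for $\chi(\G)$ is a matching of simplices, and it works for every $n$.
\end{abstract}

\maketitle

\section*{Introduction}

For a torsion free cocompact lattice $\G$ in $\PSL(2,\RR)$, the identity of $C(\PP_1(\RR))\rtimes\G$ represents a torsion element of $K_0$, by a theorem of A.~Connes \cite[Corollary 6.7]{connes}. G.~Robertson \cite{r1} found an analogue for torsion free lattices in $\PGL(n+1,\FF)$, with $\FF$ a non-archimedean local field, acting on the Furstenberg boundary. His theorem concerns groups acting on arbitrary buildings of type $\tA_n$, and the purpose of this article is to give a short proof of it.

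Let $\D$ be a thick, locally finite building of type $\tA_n$, where $n\ge1$. Its vertices have types $\tau(v)\in\ZZ/(n+1)\ZZ$, numbered cyclically around the Coxeter diagram. An automorphism is \emph{type rotating} if it changes $\tau$ by an additive constant. The \emph{boundary} $\bD$ is the compact totally disconnected space of classes of sectors, two sectors being in the same class when they share a subsector. If $n=1$ then $\D$ is a tree, not necessarily homogeneous, and $\bD$ is its space of ends. If $n\ge2$ then the vertex links are finite projective geometries of a common order $q$, the \emph{order} of $\D$. The group $\Aut(\D)$ has the compact open topology.

\begin{main}\label{main}
Let $\G$ be a torsion free discrete subgroup of $\Aut(\D)$ whose action is type rotating and cocompact. Write $n_0$ for the number of orbits of vertices, $\chi(\G)$ for the Euler-Poincar\'e characteristic, and $[\id]$ for the class of the identity in $K_0(C(\bD)\rtimes\G)$.
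\begin{itemize}
\item[(1)] For every $n\ge1$, $\chi(\G).[\id]=0$.
\item[(2)] If $n\ge2$ and $\D$ has order $q$, then $m.[\id]=0$, where
\[
m=\begin{cases}
n_0(q-1)&\text{for odd $n$},\\
n_0(q^2-1)&\text{for even $n$}.
\end{cases}
\]
\end{itemize}
\end{main}

This is \cite[Theorem 1]{r1}, with the restriction $n\le2$ removed from part (1). The statement in \cite{r1} also describes $q$ as a prime power. For $n\ge3$ this is classical, and it is recalled in Section \ref{section2}. For $n=2$ it would be a case of the prime power conjecture for projective planes. That case is neither proved nor used in \cite{r1}, and it is not claimed here. Part (2) is proved for every order $q$.

The idea is that a boundary point $\w$ tells each vertex where to go next. Moving all vertices one step along a fixed edge direction of their sectors towards $\w$ is a map whose fibres all have the same size, a power of $q$. This gives (2). The same step pairs off the simplices of even dimension with those of odd dimension, and this gives (1). Apart from the definition of the boundary, only textbook facts about buildings are needed.

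The double counting behind (2) is Robertson's. It is carried out in \cite{r1,r2} with transition matrices indexed by chambers, whose row and column sums are found by counting galleries. For groups acting simply transitively on vertices, \cite{r3} and \cite{kr} (the latter for $n=2$) use edges instead and obtain $(q^n-1).[\id]=0$. Those articles contain versions of the case $k=1$ of Lemma \ref{fibres} below, and of Lemma \ref{pivot} for chambers.

Part (1) is proved in \cite{r1} by separate arguments for $n=1$ and $n=2$. The second of these uses five families of projections, which record the positions of a sector relative to a chamber or an edge. The case $n\ge3$ is suggested in \cite[Remark 4.5]{r1}. It can be extracted from the Gysin sequence of H.~Emerson and R.~Meyer for the visual boundary, together with their comparison of the two boundaries \cite[Sections 1 and 2]{em}. Their proof uses equivariant $KK$-theory and Poincar\'e duality. What is new in (1) is therefore the proof, in which a single involution replaces both the case analysis and the $KK$-theory.

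Section \ref{section1} contains the counting lemma and illustrates it on a tree. Part (2) is proved in Section \ref{section2} and part (1) in Section \ref{section3}.

\section{Counting and the $\tA_1$ case}\label{section1}

The hypotheses of Theorem \ref{main} are in force throughout. A simplex is regarded as a nonempty set of vertices. Its stabilizer in $\Aut(\D)$ is compact, since $\D$ is locally finite. Its stabilizer in $\G$ is therefore finite, and hence trivial. Thus $\G$ permutes the simplices freely, with a finite number $n_i$ of orbits in dimension $i$. Since $\D$ is contractible,
\begin{equation}\label{chi}
\chi(\G)=n_0-n_1+\dots+(-1)^nn_n.
\end{equation}

Taking classes of characteristic functions of clopen sets defines an additive map $h\mapsto[h]$ from $C(\bD,\ZZ)$ to $K_0(C(\bD)\rtimes\G)$. This map is $\G$-invariant, because $\G$ acts on $C(\bD)$ by conjugation with unitaries of the crossed product. Nothing else about $K$-theory will be used.

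The following lemma is a form of the mass transport principle \cite{blps}, with values in $K_0$.

\begin{lemma}\label{count}
Let $\G$ act freely, with finitely many orbits, on sets $Y$ and $Z$, and let $d\ge1$. Suppose that maps $f_\w:Y\to Z$ are given for $\w\in\bD$, such that
\begin{itemize}
\item[(a)] $f_{\g\w}(\g y)=\g f_\w(y)$ for all $\g\in\G$, $\w\in\bD$ and $y\in Y$;
\item[(b)] for each $y$, the map $\w\mapsto f_\w(y)$ is locally constant;
\item[(c)] each $z\in Z$ has exactly $d$ preimages under each $f_\w$.
\end{itemize}
Then $\#(\G\backslash Y).[\id]=d\,\#(\G\backslash Z).[\id]$.
\end{lemma}

\begin{proof}
Let $p_{y,z}$ be the characteristic function of the set $\{\w\ ;\ f_\w(y)=z\}$, which is clopen by (b). Then, using (c),
\[
\sum_{z\in Z}p_{y,z}=\id\quad(y\in Y),\qquad\qquad\sum_{y\in Y}p_{y,z}=d\,\id\quad(z\in Z).
\]
In either sum, the terms which equal $1$ at a given point also equal $1$ on a neighbourhood of it, and the remaining terms must vanish there. By compactness, each sum has only finitely many nonzero terms.

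By (a), $[p_{y,z}]$ depends only on the $\G$-orbit of $(y,z)$. Choose sets of orbit representatives $Y_0\subset Y$ and $Z_0\subset Z$. As the actions are free, $Y_0\times Z$ and $Y\times Z_0$ each meet every orbit in $Y\times Z$ exactly once. Hence
\[
\#(Y_0).[\id]=\sum_{Y_0\times Z}[p_{y,z}]=\sum_{Y\times Z_0}[p_{y,z}]=d\,\#(Z_0).[\id].\qedhere
\]
\end{proof}

\begin{example}\label{tree}
Let $\D$ be a tree, and let $f_\w$ send a vertex $v$ to the first edge of the ray from $v$ to $\w$. Each edge has exactly one preimage, its endpoint further from $\w$. Lemma \ref{count} gives $n_0.[\id]=n_1.[\id]$, which is Theorem \ref{main} for $n=1$. The map $f_\w$ is the bijection of Julg and Valette \cite{jv}, with its base point moved to infinity. Section \ref{section3} extends it to all dimensions.
\end{example}

\section{The $\tA_n$ bound}\label{section2}

Give $\ZZ^n$ the coordinatewise partial order and the standard basis $e_1,\dots,e_n$, and put $u_k=e_1+\dots+e_k$. The Coxeter complex of type $\tA_n$ is $\RR^n$, cut by the hyperplanes on which some $x_i$ or some $x_i-x_j$ is an integer. Its vertex set is $\ZZ^n$, the type of a vertex is the sum of its coordinates modulo $n+1$, and its simplices are the finite chains $\s$ satisfying
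\begin{equation}\label{simplex}
\max\s\le\min\s+u_n.
\end{equation}
The cone $Q=\{x_1\ge\dots\ge x_n\ge0\}$ is a sector, with base chamber $\{0,u_1,\dots,u_n\}$.

The following standard facts will be used. See \cite{ron,ab} for buildings and \cite{ca,cms} for the topology of $\bD$.

\begin{itemize}
\item[(B1)] For each vertex $v$ and each $\w\in\bD$, exactly one sector $[v,\w)$ in the class $\w$ is based at $v$ \cite[Chapter 9]{ron}. Its base chamber is a locally constant function of $\w$.

\item[(B2)] For each simplex $\s$ and each $\w\in\bD$, some apartment $A$ contains $\s$ and a sector in the class $\w$ \cite[Lemma 9.4]{ron}. The affine Weyl group is transitive on the classes of sectors in $A$. So $A$ may be identified with the complex above, preserving types, in such a way that $\w$ is the class of $Q$. Call $A$, with these coordinates, \emph{adapted} to $(\s,\w)$.

\item[(B3)] A simplex of $\D$ whose vertices lie in an apartment $A$ is a simplex of $A$. (Apply a retraction onto $A$.)

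\item[(B4)] If $n\ge2$, the neighbours of a vertex $w$ are the nonempty proper subspaces of a projective geometry $\Pi(w)$ of dimension $n$ and order $q$. Those of type $\tau(w)+k$ have rank $k$, where points have rank $1$. Two neighbours $w+x$ and $w+x'$ in an apartment through $w$ are complementary subspaces if and only if $x'=-x$.
\end{itemize}

The last assertion says that opposite vertices of the link are complementary subspaces. Explicitly, the points $w+e_1,\dots,w+e_n,w-u_n$ form a basis of $\Pi(w)$. For nonempty $S\subseteq\{1,\dots,n\}$, the points $w+e_i$ with $i\in S$ span $w+\sum_{i\in S}e_i$, and the other basis points span $w-\sum_{i\in S}e_i$.

A subspace of rank $k$ in $\Pi(w)$ has $q^{k(n+1-k)}$ complements. If $n=2$, this says that in a projective plane of order $q$ a point lies off $q^2$ lines and a line misses $q^2$ points. If $n\ge3$, the theorems of Veblen--Young and Wedderburn show that $q$ is a prime power and that $\Pi(w)$ is the geometry of subspaces of $\FF_q^{n+1}$. The complements of a subspace $U$ are then the graphs of the linear maps from one fixed complement to $U$.

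\begin{definition}
For $1\le k\le n$ and $\w\in\bD$, let $s^k_\w(v)$ be the vertex of type $\tau(v)+k$ in the base chamber of $[v,\w)$.
\end{definition}

These maps on the vertex set satisfy condition (a) of Lemma \ref{count} because $\G$ is type rotating, and they satisfy (b) by (B1). For every vertex $v$ of an adapted apartment we have $[v,\w)=v+Q$, so that
\begin{equation}\label{step}
s^k_\w(v)=v+u_k.
\end{equation}

\begin{lemma}\label{fibres}
If $n\ge2$, each vertex $w$ has exactly $q^{k(n+1-k)}$ preimages under $s^k_\w$.
\end{lemma}

\begin{proof}
Every preimage is a neighbour of $w$. Given any neighbour $v$, take an apartment adapted to $(\{v,w\},\w)$. By (\ref{step}), $s^k_\w(v)=w$ if and only if $v=w-u_k$. By (B4), this holds if and only if $v$ is complementary to $w+u_k=s^k_\w(w)$. The preimages of $w$ are therefore the complements of the rank $k$ subspace $s^k_\w(w)$ of $\Pi(w)$.
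\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Apply Lemma \ref{count} to the maps $s^k_\w$, with $Y=Z$ the vertex set. This gives
\[
n_0(q^{k(n+1-k)}-1).[\id]=0.
\]
Take $k=1$ and $k=2$, and note that $\gcd(q^n-1,\,q^{2n-2}-1)=q^{\gcd(n,2)}-1$.
\end{proof}

\section{The Euler-Poincar\'e characteristic}\label{section3}

Now let $n\ge1$ be arbitrary, and write $s_\w=s^n_\w$. We construct a pairing of the simplices of $\D$. In the language of Forman \cite{for}, it is a combinatorial vector field without zeros, pointing towards $\w$.

\begin{lemma}\label{pivot}
Given $\w\in\bD$, each simplex $\s$ has exactly one vertex $v$ such that $\s\cup\{s_\w(v)\}$ is a simplex.
\end{lemma}

\begin{proof}
Take an apartment adapted to $(\s,\w)$. By (\ref{step}) and (B3), the condition on $v$ is that $\s\cup\{v+u_n\}$ be a chain satisfying (\ref{simplex}). This forces $v+u_n\le\min\s+u_n$, so $v=\min\s$. Conversely, if $v=\min\s$ then $\s\cup\{v+u_n\}$ is a chain with least element $v$ and greatest element $v+u_n$.
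\end{proof}

Call this vertex the \emph{pivot} of $\s$ with respect to $\w$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
For a simplex $\s$ with pivot $v$, put
\[
f_\w(\s)=\begin{cases}
\s\cup\{s_\w(v)\}&\text{if $s_\w(v)\notin\s$},\\
\s\setminus\{s_\w(v)\}&\text{if $s_\w(v)\in\s$}.
\end{cases}
\]
Since $s_\w(v)\ne v$, this is a simplex containing $v$. Its union with $\{s_\w(v)\}$ is the simplex $\s\cup\{s_\w(v)\}$, so its pivot is again $v$. Hence $f_\w$ is an involution. It changes dimension by one, and so it maps the set $Y$ of even dimensional simplices bijectively onto the set $Z$ of odd dimensional simplices.

The simplex $f_\w(\s)$ is determined by the values of $s_\w$ on the finitely many vertices of $\s$, by a rule which commutes with $\G$. Thus $f_\w$ inherits conditions (a) and (b) from $s_\w$. Lemma \ref{count}, with $d=1$, gives
\[
(n_0+n_2+\cdots).[\id]=(n_1+n_3+\cdots).[\id].
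\]
By (\ref{chi}), $\chi(\G).[\id]=0$.
\end{proof}

\begin{example}
For $n=1$ the pairing is that of Example \ref{tree}. For $n=2$, in an adapted apartment, the vertex $\{v\}$ is paired with the edge $\{v,v+u_2\}$, and the edge $\{v,v+e_i\}$ is paired with the triangle $\{v,v+e_i,v+u_2\}$, for $i=1,2$.
\end{example}

\begin{remark}
Only the additivity and $\G$-invariance of $h\mapsto[h]$ were used. Theorem \ref{main} therefore holds for both the full and the reduced crossed product, and it already holds in the group of coinvariants $H_0(\G;C(\bD,\ZZ))$ studied in \cite{r2}.
\end{remark}

\begin{thebibliography}{BLPS}

\bibitem[AB]{ab} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BLPS]{blps} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Group-invariant percolation on graphs, \emph{Geom. Funct. Anal.} \textbf{9} (1999), 29--66.

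\bibitem[Ca]{ca} D. I. Cartwright, Harmonic functions on buildings of type $\tA_n$, in \emph{Random Walks and Discrete Potential Theory (Cortona, 1997)}, Cambridge University Press, 1999, 104--138.

\bibitem[CMS]{cms} D. I. Cartwright, W. M{\l}otkowski and T. Steger, Property (T) and $\tA_2$ groups, \emph{Ann. Inst. Fourier} \textbf{44} (1994), 213--248.

\bibitem[Co]{connes} A. Connes, Cyclic cohomology and the transverse fundamental class of a foliation, in \emph{Geometric Methods in Operator Algebras (Kyoto, 1983)}, Pitman Research Notes in Mathematics 123, Longman, 1986, 52--144.

\bibitem[EM]{em} H. Emerson and R. Meyer, Euler characteristics and Gysin sequences for group actions on boundaries, \emph{Math. Ann.} \textbf{334} (2006), 853--904.

\bibitem[F]{for} R. Forman, Combinatorial vector fields and dynamical systems, \emph{Math. Z.} \textbf{228} (1998), 629--681.

\bibitem[JV]{jv} P. Julg and A. Valette, $K$-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree, \emph{J. Funct. Anal.} \textbf{58} (1984), 194--215.

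\bibitem[KR]{kr} O. King and G. Robertson, On the K-theory of boundary $C^*$-algebras of $\tA_2$ groups, arXiv:1104.4416.

\bibitem[R1]{r1} G. Robertson, Torsion in $K$-theory for boundary actions on affine buildings of type $\tA_n$, \emph{K-Theory} \textbf{22} (2001), 251--269; arXiv:math/0011192.

\bibitem[R2]{r2} G. Robertson, Torsion in boundary coinvariants and K-theory for affine buildings, \emph{K-Theory} \textbf{33} (2005), 347--369.

\bibitem[R3]{r3} G. Robertson, Invariant distributions on projective spaces over local fields, arXiv:1009.4879.

\bibitem[Ron]{ron} M. Ronan, \emph{Lectures on Buildings}, Perspectives in Mathematics 7, Academic Press, 1989.

\end{thebibliography}

\end{document}
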